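# A short proof of the duality bound for finite-state channels with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huleihel, Sabag, Aharoni and Permuter bound the feedback capacity of a strongly connected finite-state channel by a limit of divergences from a graph-based test distribution. For every finite-state channel, they identify this limit with the optimal average reward of a Markov decision process (MDP). We give a short, self-contained proof of the full result. One elementary restart lemma shows that the limit exists, that it equals the average reward, and that under strong connectivity it does not depend on the initial state. We use no coding theorem, directed-information calculus or superadditivity.

## 1. The theorem

The sets $\mathcal X,\mathcal Y,\mathcal S,\mathcal Q$ are finite, and logarithms are to base 2.

A *finite-state channel* is a kernel $W(y,s'|x,s)$, with output marginal $W(y|x,s)$. It is *strongly connected* if every state can be reached from every other by transitions of positive probability, under suitable inputs. Let $C_{\rm fb}(s)$ be its feedback capacity when the initial state is $s$ and both terminals know this.

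A *$Q$-graph* is a map $\phi:\mathcal Q\times\mathcal Y\to\mathcal Q$, extended to words in the usual way. A *graph-based test distribution* is a kernel $T(y|q)$. It defines
$$T_q(y^n)=\prod_{t=1}^n T\big(y_t\mid\phi(q,y^{t-1})\big).$$
We allow zeros in $T$. A missing edge is treated as an edge of probability zero with an arbitrary endpoint.

A *policy* $f$ chooses inputs deterministically, by $X_t=f(Y^{t-1})$. Let $P^f_s$ be the resulting law when $S_0=s$. Define
$$J_n(f,s,q)=D\big(P_s^f(Y^n)\,\|\,T_q\big),\qquad v_n(s)=\max_f\min_q J_n(f,s,q),$$
$$B_n=\min_s v_n(s),\qquad \rho^*=\sup_f\,\liminf_{n\to\infty}\,\frac1n\min_{s,q}J_n(f,s,q).$$
Equivalently, $B_n=\max_{(f_s)}\min_{s,q}J_n(f_s,s,q)$, where the policy may depend on the initial state.

The *belief MDP* has states $(\beta,q)\in\mathcal P(\mathcal S)\times\mathcal Q$, actions $x\in\mathcal X$ and disturbances $y\in\mathcal Y$. The disturbance has law $W_\beta(y|x)=\sum_s\beta(s)W(y|x,s)$. The next state is $(\beta',\phi(q,y))$ and the reward is $g$, where
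$$\beta'(s')=\frac{\sum_s\beta(s)W(y,s'|x,s)}{W_\beta(y|x)},\qquad g(\beta,q,x)=D\big(W_\beta(\cdot|x)\,\|\,T(\cdot|q)\big).$$

**Theorem.** *The following hold for every finite-state channel and every graph-based test distribution.*

**(a)** *Under $P_s^f$, put $\beta_t=P(S_t=\cdot\mid X^t,Y^t)$ and $Q_t=\phi(q,Y^t)$. The pair $(\beta_t,Q_t)$ follows the belief MDP, and*
$$J_n(f,s,q)=\sum_{t=1}^n \mathbb E\,g(\beta_{t-1},Q_{t-1},X_t).$$
*For unifilar channels the state space reduces to $\mathcal S\times\mathcal Q$. For finite-memory state channels it is also finite, with the recent input–output window in place of the channel state.*

**(b)** *The limit $\lim_n B_n/n$ exists in $[0,\infty]$ and equals $\rho^*$. The value of $\rho^*$ is unchanged if the policy in its definition may depend on $s$.*

**(c)** *If the channel is strongly connected, then for every initial state $s$,*
$$C_{\rm fb}(s)\le\lim_n v_n(s)/n=\rho^*.$$

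By (a), $\lim B_n/n$ is the bound in Theorem 4 of [1], and $\rho^*$ is the average reward in Theorem 7 of [1]. The theorem therefore contains the main result of [1], namely its Theorems 4, 5 and 7. Numbering and comments refer to the January 2024 arXiv version.

### Previous work

The dual capacity bound goes back to Topsøe [2]. Sabag, Permuter and Pfister introduced $Q$-graphs [3]. Huleihel, Sabag, Permuter, Kashyap and Shamai used graph-based test distributions and dynamic programming for channels without feedback [4]. Sabag and Permuter treated unifilar channels with feedback [5], and the 2026 survey [6, Theorem 4.11] states the result for that class.

The only argument I know for general channels is that of [1]. It consists of:

1. a cited coding theorem, which supplies independence of the initial state;
2. a duality bound for directed information;
3. two lemmas on causally conditioned laws and divergences;
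4. a superadditivity argument and Fekete's lemma;
5. a separate two-sided argument exchanging the limit and the maximum.

### What is new

The contribution is the proof. The five components above are replaced by the one-line inequality (1) and the lemma of Section 3. The only facts used from information theory are the chain rule, nonnegativity of divergence and Fano's inequality. The proof also avoids two steps of [1] that do not hold as written; Section 5 gives counterexamples to them.

The individual devices are classical. Mixing test distributions is standard in universal coding. The lemma uses Kelly's gambling interpretation of divergence [7], the running-minimum count behind Pliss's lemma [8], and Blackwell's squared-distance potential [9]. Everything we need from them is proved below.

## 2. The MDP and the converse

**Proof of (a).** The input $X_t$ is a function of $Y^{t-1}$. Hence, given $Y^{t-1}$, the pair $(Y_t,S_t)$ has law $\sum_s\beta_{t-1}(s)W(\cdot,\cdot|X_t,s)$. Its marginal is the disturbance law, and Bayes' rule gives the belief update. The formula for $J_n$ is then the chain rule for divergence.

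In a unifilar channel, $S_t$ is a function of $(X_t,Y_t,S_{t-1})$, so every belief is a point mass. In a finite-memory state channel, the law of $S_t$ given $(X^t,Y^t,S^{t-1})$ is a fixed function of the window $(X_{t-k_1}^t,Y_{t-k_2}^t)$. So $\beta_t$ is that same function, apart from the finitely many beliefs that occur before the window fills. ∎

**The converse.** Fix the initial state $s$. A feedback code assigns a policy $f_M$ to each value of the message $M$. The mixture $\bar T=|\mathcal Q|^{-1}\sum_qT_q$ satisfies $\bar T\ge T_q/|\mathcal Q|$ for every $q$. Therefore
$$I(M;Y^n)=\mathbb E_M D\big(P_s^{f_M}(Y^n)\,\|\,\bar T\big)-D(P_{Y^n}\|\bar T)\le v_n(s)+\log|\mathcal Q|.\tag{1}$$
Fano's inequality now gives
$$C_{\rm fb}(s)\le\limsup_n v_n(s)/n.\tag{2}$$

## 3. The restart lemma

It remains to show that a single policy, ignorant of the initial state, does as well in the long run as the finite-horizon policies that know it. The method is to guess the state, bet on the outputs, and guess again whenever the bets have lost a fixed amount.

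Run $d$ copies of the $Q$-graph on the same outputs. A *configuration* is a tuple $z=(s,q_1,\dots,q_d)$. A transition with $W(y,s'|x,s)>0$ leads from $z$ to $(s',\phi(q_1,y),\dots,\phi(q_d,y))$. "Reachable" means reachable by zero or more such transitions. Fix a real number $c$, and call $z$ *good* if
$$\limsup_n\frac1n\max_f\min_iJ_n(f,s,q_i)>c.$$

**Lemma.** *Suppose that a good configuration is reachable from every configuration. Then, for all $q_1,\dots,q_d$,*
$$\sup_f\,\liminf_{N\to\infty}\,\frac1N\min_{s,i}J_N(f,s,q_i)\ge c.$$

**Proof.** Assume first that $T>0$. Zeros are handled at the end.

A *strategy* is a policy $f$ together with forecasts $b_t\in\mathcal P(\mathcal Y)$, where $b_t$ is a function of $Y^{t-1}$. Started at $(s,q_1,\dots,q_d)$, it has the *gain vector* $L_n\in\mathbb R^d$ given by
$$L_n(i)=\sum_{t=1}^n\left(\log\frac{b_t(Y_t)}{T(Y_t\mid\phi(q_i,Y^{t-1}))}-c\right).$$
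The gain can be computed from the outputs without knowing $s$. Since $\prod_tb_t$ is a probability law on $\mathcal Y^n$, nonnegativity of divergence gives
$$\mathbb E_s L_n(i)\le J_n(f,s,q_i)-cn.\tag{3}$$

Equality holds when $b_t$ is the true conditional law of $Y_t$. Mixing that law with the uniform law, with weight $\theta$ on the latter, costs at most $-\log(1-\theta)$ per step. There are finitely many configurations. So we can fix $\theta,\varepsilon>0$, allow only forecasts with $b_t\ge\theta/|\mathcal Y|$, and still have the following property.

> $(*)$ From each good configuration, for infinitely many $n$, some strategy has $\mathbb E L_n(i)\ge\varepsilon n$ for all $i$.

Every one-step gain now has Euclidean norm at most a constant $G$, which we take to be at least $\varepsilon$. Let $\kappa$ be the number of configurations and $w$ the least positive entry of $W$. Put $p=w^\kappa\varepsilon/(2G)$.

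**Step 1: one attempt.** *For every configuration $z$, every unit vector $\lambda\ge0$ and every $k\ge1$, some strategy started at $z$ satisfies*
$$P\big(\lambda\cdot L_t\ge-G\kappa\ \text{ for all }t\le k\big)\ge p.$$

Let $\pi_j$ be the supremum of $P(\lambda\cdot L_t\ge0\text{ for all }t\le j)$ over all strategies and all starting configurations reachable from $z$. It is nonincreasing in $j$.

Run a strategy given by $(*)$ from a good configuration reachable from $z$. Put
$$\ell_t=\lambda\cdot L_t,\qquad m_t=\min_{t\le r\le n}\ell_r.$$
The increment $m_{t+1}-m_t$ is zero unless $m_t=\ell_t$, and in that case it is at most $\ell_{t+1}-\ell_t\le G$. Given $(S^t,Y^t)$, the rest of the run is a strategy started at a configuration reachable from $z$. Hence $P(m_t=\ell_t)\le\pi_{n-t}$.

Since $\sum_i\lambda_i\ge1$, $m_n=\ell_n$ and $m_0\le0$, we obtain
$$\varepsilon n\le\mathbb E\,\ell_n\le\mathbb E(m_n-m_0)\le G\sum_{j=1}^n\pi_j\le G(k+n\pi_k).$$
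This holds for infinitely many $n$, so $\pi_k\ge\varepsilon/G$.

Choose a reachable $z'$ and a strategy from $z'$ that keeps $\lambda\cdot L_t\ge0$ for $k$ steps with probability at least $\varepsilon/(2G)$. A shortest path from $z$ to $z'$ has fewer than $\kappa$ transitions. Send its inputs, with uniform forecasts, and then switch to the chosen strategy. The path is followed with probability at least $w^\kappa$, and $\lambda\cdot L_t\ge-G\kappa$ along it. This proves Step 1.

**Step 2: restarting.** Fix $k$ and the initial nodes $q_1,\dots,q_d$, and let $S_0$ be uniform on $\mathcal S$. Define the *debt* $u_t=\max(-L_t,0)$ coordinatewise. Play in rounds. A round that starts at time $\tau$ goes as follows.

1. Guess a most likely value of $S_\tau$ given $Y^\tau$. Together with the current nodes, which are known, this is a guess of the configuration.
2. Choose a unit vector $\lambda\ge0$ with $u_\tau=\|u_\tau\|\lambda$. Play the strategy of Step 1 for the guessed configuration, $\lambda$ and $k$.
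3. End the round after $k$ steps, or as soon as the gain $\Delta$ made during the round satisfies $\lambda\cdot\Delta<-G\kappa$.

These rules use only the outputs, so they define a single deterministic policy $f$.

Given the past outputs, each guess is correct with probability at least $1/|\mathcal S|$. Each round therefore lasts $k$ steps with conditional probability at least $p/|\mathcal S|$. At most $N/k+1$ rounds of length $k$ can start before time $N$. So the number $K_N$ of all rounds that start before time $N$ satisfies
$$\frac{p}{|\mathcal S|}\,\mathbb E K_N\le \frac Nk+1.\tag{4}$$

Throughout a round, including its last step, $\lambda\cdot\Delta\ge-G(\kappa+1)$ and $\|\Delta\|\le Gk$. At any time $t\le N$ in the round we also have $\|u_\tau\|\le GN$ and $0\le u_t\le\max(u_\tau-\Delta,0)$. Hence
$$\|u_t\|^2\le\|u_\tau-\Delta\|^2\le\|u_\tau\|^2+2G^2(\kappa+1)N+G^2k^2.\tag{5}$$
Sum (5) over the rounds, cutting the last one at time $N$, and use (4). This gives
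$$\limsup_{N\to\infty}\frac{\mathbb E\|u_N\|^2}{N^2}\le\frac Ak,\qquad A=\frac{2G^2(\kappa+1)|\mathcal S|}{p}.\tag{6}$$

Each initial state has probability $1/|\mathcal S|$. By (3) and the Cauchy–Schwarz inequality, for all $s$ and $i$,
$$J_N(f,s,q_i)\ge cN-\mathbb E_s\|u_N\|\ge cN-\sqrt{|\mathcal S|\,\mathbb E\|u_N\|^2}.$$
Thus $f$ achieves at least $c-\sqrt{|\mathcal S|A/k}$. The constant $A$ does not depend on $k$, so letting $k\to\infty$ proves the lemma when $T>0$.

**Zeros of $T$.** A gain may now be $+\infty$, but never $-\infty$. Statements (3) and $(*)$ remain true. Let $G$ bound the norm of the finite coordinates of a one-step gain, and set $0\cdot\infty=0$.

In Step 1, suppose that some path from $z$ ends in a transition with infinite $\lambda$-weighted gain. Send the inputs of a shortest such path, which has at most $\kappa$ transitions. This succeeds with probability at least $w^\kappa\ge p$. If there is no such path, Step 1 is unchanged.

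In Step 2, an infinite coordinate has zero debt forever, so we omit it from the norms. Then (5) holds except in the rounds where some coordinate first becomes infinite. There are at most $d$ of these. Each raises $\|u\|$ by at most $Gk$, and hence raises $\|u\|^2$ by $O(N)$ for fixed $k$. So (6) is unchanged. ∎

## 4. Proof of (b) and (c)

Take $d=|\mathcal Q|$ and let $q_1,\dots,q_d$ list all the nodes. The conclusion of the lemma then reads $\rho^*\ge c$. Note that if $c<\limsup_n v_n(s)/n$, then every configuration with channel state $s$ is good.

**(b)** If $c<\limsup_n B_n/n$, then all configurations are good. The lemma gives $\limsup_n B_n/n\le\rho^*$.

Conversely, every family of policies $(f_s)$ satisfies $\min_{s,q}J_n(f_s,s,q)\le B_n$. So $\rho^*$ is at most its $s$-dependent version, which is at most $\liminf_n B_n/n$. ∎

**(c)** Fix $s$ and let $c<\limsup_n v_n(s)/n$. By strong connectivity, every configuration can reach one with channel state $s$, and that configuration is good. The lemma gives $\limsup_n v_n(s)/n\le\rho^*$.

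Since $v_n(s)\ge B_n$, part (b) shows that $v_n(s)/n\to\rho^*$. Now apply (2). ∎

This completes the proof of the theorem. Two variants that also appear in [1] follow at once.

**Policies that know $q_0$.** The appendices of [1] also use $B_n'=\min_{s,q}\max_fJ_n(f,s,q)$. Repeat the proof of (b) with $d=1$, applying the lemma once for each initial node. It shows that $\lim B_n'/n$ exists and equals the version of $\rho^*$ in which the policy may depend on $(s,q)$. Since $B'_n\ge B_n$, this limit also bounds the capacity in (c).

**Directed information.** Every causal input law is realized by a random policy $f_M$: draw in advance an input for every possible history. By (a), the law of $Y_t$ given $(M,Y^{t-1})$ depends only on $(X^t,Y^{t-1})$. Hence $I(M;Y^n)=I(X^n\to Y^n)$. By (1), the bound in (c) also holds if capacity is defined as the maximal directed-information rate.

## 5. Why the earlier argument cannot simply be shortened

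This section is not needed for the proof. It shows that two steps in Appendix A of the arXiv version of [1] fail as written. I have not checked the appendices of the journal version.

**Superadditivity fails.** For a one-node graph, that appendix asserts
$$B_{m+k}\ge B_m+B_k-\log|\mathcal S|.$$
Let $S_1,S_2,\dots$ be fresh fair bits, let $Y_t=X_t\oplus S_{t-1}$, and let $T(1)=1/4$. Knowing $S_0$, a policy can force $Y_1=1$. All later outputs are fair bits. Hence
$$B_n=2+\frac{n-1}{2}\log\frac43,\qquad B_2\approx2.21<3=2B_1-\log|\mathcal S|.$$
Optimal blocks cannot be concatenated, because the second block needs to know a hidden state. Guessing and restarting removes that need.

**The minimum over $q_0$ does not commute with the maximum.** The same appendix passes from $B'_n$ to $B_n$ by an equality of limits. Take the noiseless binary channel with $\phi(q,y)=q\oplus y$. Let $T(y|q)$ be $1/4$ if $y=q$ and $3/4$ otherwise. A policy that knows $q_0$ always sends the less likely symbol, so $B'_n=2n$.

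The two copies of the graph always occupy different nodes. For any single policy, their divergences therefore sum to $n\log(16/3)$, which gives $B_n<1.21\,n$. The mixture in (1) avoids this exchange and yields the smaller bound, which is the one stated in Theorem 4 of [1].

## References

[1] B. Huleihel, O. Sabag, Z. Aharoni and H. H. Permuter, "The duality upper bound for finite-state channels with feedback," arXiv:2401.05102, 2024. Journal version: *IEEE Trans. Inf. Theory* 71(5), 2025.

[2] F. Topsøe, "An information theoretical identity and a problem involving capacity," *Studia Sci. Math. Hungar.* 2, 1967.

[3] O. Sabag, H. H. Permuter and H. D. Pfister, "A single-letter upper bound on the feedback capacity of unifilar finite-state channels," *IEEE Trans. Inf. Theory* 63(3), 2017.

[4] B. Huleihel, O. Sabag, H. H. Permuter, N. Kashyap and S. Shamai, "Computable upper bounds on the capacity of finite-state channels," *IEEE Trans. Inf. Theory* 67(9), 2021.

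[5] O. Sabag and H. H. Permuter, "The duality upper bound for unifilar finite-state channels with feedback," *International Zurich Seminar on Information and Communication*, 2020.

[6] D. Tsur, O. Sabag, N. Kashyap, H. Permuter and G. Kramer, "Directed information: Estimation, optimization and applications in communications and causality," arXiv:2602.09711, 2026.

[7] J. L. Kelly, Jr., "A new interpretation of information rate," *Bell Syst. Tech. J.* 35, 1956.

[8] V. A. Pliss, "On a conjecture of Smale," *Differentsial'nye Uravneniya* 8, 1972.

[9] D. Blackwell, "An analog of the minimax theorem for vector payoffs," *Pacific J. Math.* 6, 1956.
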